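\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amscd}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\III}{\mathcal{I}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\sh}{^{\sharp}}
\newcommand{\fl}{^{\flat}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{theorem1}[subsubsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[On Mori Conic Bundles]
{On Mori Conic Bundles with One non-Gorenstein Point:\\
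a Proof by a Trace Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Prokhorov's classification of three-dimensional
Mori conic bundle germs with irreducible central fiber and one
non-Gorenstein point. The main step is to take the real part of a fixed
point formula on the central fiber.
\end{abstract}

\maketitle

\section*{Introduction}
A fibration by rational curves over a surface is one of the possible end
products of the Minimal Model Program for complex threefolds. Its total
space has terminal singularities, and its base may be singular under the
non-Gorenstein ones. This paper concerns the analytic structure of such a
fibration near a fiber.

\begin{definition}
A {\it Mori conic bundle} is a proper morphism $f\colon (X,C)\to (S,0)$
from the germ of a terminal complex threefold along a compact reduced
curve to a normal surface germ, such that $C=f^{-1}(0)_{\rm red}$,
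$f_*\OOO_X=\OOO_S$ and $-K_X$ is $f$-ample.
\end{definition}

Cutkosky \cite{Cut} showed that a Gorenstein $X$ is a family of plane
conics over a smooth base. Prokhorov \cite{Pro} treated the case where $C$
is irreducible and $X$ has exactly one non-Gorenstein point $P$. He proved
that $(S,0)$ is smooth or Du Val of type $A_1$ or $A_3$, and for singular
$S$ he listed the possibilities for $X\supset C$ near $P$. His proof
estimates Mori's invariants $i_P$ and $w_P$ in normalized coordinates and
goes through a long analysis of invariant monomials. It also uses the
relative Minimal Model Program, Du Val members of $|-K_X|$, the list of
involutions of Du Val points, and a theorem of \cite{Mori-flip} on extremal
neighborhoods. Later Mori and Prokhorov \cite[Theorem 1.2]{MP} classified
all germs with irreducible $C$ and singular $S$, with global equations, and
found that three of the cases in \cite{Pro} do not occur. They adapt the
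theory of \cite{Mori-flip}, including its classification of imprimitive
points, to conic bundles; see also the survey \cite{MP-survey}.

We prove Prokhorov's theorem with these three cases removed
(Theorem \ref{main}). The only substantial results we need are
Kawamata--Viehweg vanishing and the classification of terminal points.
If $S$ is singular, then $f$ is the quotient of a Mori conic bundle over a
smooth base by a cyclic group. A generator has one fixed point, of some
index $n$, and has trace $1$ on the cohomology of the structure sheaf of
the central fiber. We express this trace through the weights at the fixed
point and take real parts. The outcome is $n\le 2$
(Corollary \ref{bound}), and the normal forms follow in a few lines each.

The trace identity is a formula of Lefschetz type, as in \cite{AB} and
\cite{BFQ}; we prove it directly. Similar sums over roots of unity underlie
Reid's orbifold Riemann--Roch formula \cite{YPG}, which Mori and Prokhorov
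\cite{MP-dP} used to bound multiple fibers of del Pezzo fibrations. Several
auxiliary steps are known, and are reproved here. The base change and the
degree count of Section \ref{easy} come from \cite{Pro}. The normal form in
\ref{case1} comes from \cite{Pro2}. The count of Gorenstein points in
\ref{count} is a case of Mori's inequality \cite[(2.3)]{Mori-flip}
(cf.\ \cite[\S 2]{Pro}, \cite[\S 3]{MP}).

\section{Preliminary results}

\begin{theorem}[Kawamata--Viehweg vanishing, see \cite{KMM}, \cite{Nak}]
\label{vanishing}
For a Mori conic bundle $f$ one has $R^if_*\OOO_X=0$ for all $i>0$.
\end{theorem}

The fibers are curves, so $R^2f_*$ vanishes on coherent sheaves. Hence
$H^1(\OOO_Z)=0$ for every closed subspace $Z\subset X$ supported on $C$.

\subsection{Terminal singularities}\label{terminal}
We refer to \cite{YPG} for the following facts. A terminal threefold point
$(X,P)$ of index $m$ is Cohen--Macaulay. It is the quotient of its
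canonical cover $(X\sh,P\sh)$ by the group $\mu_m$ of $m$-th roots of
unity, acting freely outside $P\sh$. For $n\mid m$ the quotient
$X\sh/\mu_n$ is terminal of index $n$. The germ $X\sh$ is smooth or an
isolated hypersurface singularity, so $X\sh\setminus\{P\sh\}$ is simply
connected \cite[Theorem 5.2]{Milnor}. We say that a function has
{\it weight} $a\in\ZZ/m$ if every $\xi\in\mu_m$ multiplies it by $\xi^a$.
An automorphism of $\mu_m$ multiplies all weights by a unit of $\ZZ/m$.

\begin{theorem1}[\cite{Mori-term}, {\cite[\S 6]{YPG}}]\label{cl-term}
Let $m>1$. Up to an automorphism of $\mu_m$, the germ $X\sh$ is
equivariantly isomorphic to a hypersurface
$\{\phi=0\}\subset\CC^4_{x_1,\dots,x_4}$ of one of two kinds:
\begin{itemize}
\item[{\rm (i)}] \textup{(}main series\textup{)}
$\wt(x_1,x_2,x_3,x_4;\phi)=(1,-1,b,0;0)$ with $b$ prime to $m$;
\item[{\rm (ii)}] \textup{(}type $cAx/4$\textup{)} $m=4$,
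$\wt(x_1,x_2,x_3,x_4;\phi)=(1,3,3,2;2)$, and $\phi$ contains $x_1^2$
and has no linear term.
\end{itemize}
\end{theorem1}

For $m=2$, the type $cA/2$ is given by $\phi=x_1x_2+\gamma(x_3^2,x_4)$, and
the type $cAx/2$ by $\phi=x_1^2+x_4^2+\gamma(x_2,x_3)$ with
$\mult\gamma\ge4$.

\subsection{Splitting degree}\label{splitting}
Let $C$ be a smooth curve through $P$, and let $C\sh\subset X\sh$ be its
reduced preimage. The classes of $\QQ$-Cartier Weil divisors on $(X,P)$ form
a cyclic group of order $m$ generated by $K_X$ \cite[Lemma 5.1]{Kaw}. Local
intersection with $C$ maps this group to $\QQ/\ZZ$. The order of the kernel
is the {\it splitting degree} of $P$; it is also the number of branches of
$C\sh$ \cite[(1.7)]{Mori-flip}. If $C$ is compact and contains no other
non-Gorenstein point, then $K_X$ maps to $K_X\cdot C \bmod\ZZ$. In that case
the splitting degree is $m$ divided by the denominator of $K_X\cdot C$.

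\section{Easy lemmas}\label{easy}
In this section and the next, $f\colon (X,C\simeq\PP^1)\to(S,0)$ is a Mori
conic bundle with a single non-Gorenstein point $P$, of index $m$, and
$(S,0)$ is singular.

\subsection{Construction}\label{covering}
A smooth surface germ transversal to $C$ at a general point maps finitely
onto $(S,0)$. So $(S,0)$ is a quotient singularity \cite[Satz 2.8]{Br}.
That is, $S=S\fl/G$, where $S\fl=(\CC^2_{u,v},0)$ and
$G\subset GL_2(\CC)$ is a group of finite order $d\ge2$ acting freely
outside $0$. Normalizing $X\times_SS\fl$, we get a diagram
$$
\begin{CD}
X\fl@>{g}>>X\\
@V{f\fl}VV @VV{f}V\\
S\fl@>>>S
\end{CD}
$$
with $X=X\fl/G$. The map $g$ is \'etale over $X\setminus C$. Removing a
curve from a smooth threefold does not change the fundamental group. So by
\ref{terminal}, $g$ is \'etale over $X\setminus\{P\}$, and each germ of
$X\fl$ over $P$ is the quotient of $X\sh$ by a subgroup of $\mu_m$. Thus
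$X\fl$ is terminal and $K_{X\fl}=g^*K_X$. Also
$f\fl_*\OOO_{X\fl}=\OOO_{S\fl}$, since this holds outside $0$ and $S\fl$ is
normal. Hence $f\fl$ is a Mori conic bundle. Let $F=\{u=v=0\}\subset X\fl$
be its scheme-theoretic central fiber, and put $C\fl=F_{\rm red}$.

\begin{lemma}\label{star}
\begin{itemize}
\item[{\rm (i)}] There is only one point $P\fl$ over $P$. We have
$(X\fl,P\fl)=X\sh/\mu_n$ and $G=\mu_m/\mu_n$, where $n=m/d$.
\item[{\rm (ii)}] The group $G$ permutes the components $C_1,\dots,C_d$ of
$C\fl$ simply transitively. They map isomorphically to $C$, and any two
meet exactly at $P\fl$.
\item[{\rm (iii)}] The ring $\OOO_{C\fl,P\fl}$ consists of all tuples in
$\bigoplus\OOO_{C_i,P\fl}$ whose entries take the same value at $P\fl$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $C\setminus\{P\}$ is simply connected, its preimage consists of $d$
disjoint copies of it, permuted simply transitively by $G$. Their closures
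$C_i$ map isomorphically to $C$, so each has one point over $P$. These
points coincide because $C\fl$ is connected. This gives (i) and (ii). By
Theorem \ref{vanishing}, $\chi(\OOO_{C\fl})=1$, so $\OOO_{C\fl}$ has colength
$d-1$ in $\bigoplus\OOO_{C_i}$. The ring of tuples in (iii) contains
$\OOO_{C\fl,P\fl}$ and has the same colength.
\end{proof}

\begin{lemma}\label{fiber}
The curve $F$ has no embedded points, $H^0(\OOO_F)=\CC$ and
$H^1(\OOO_F)=0$. Let $r$ be its multiplicity along each $C_i$.
\begin{itemize}
\item[{\rm (i)}] If $r=1$, then $P$ is the only singular point of $X$.
\item[{\rm (ii)}] If $n\le2$, then $rd=2n$, $-K_X\cdot C=1/n$, and the
splitting degree of $P$ is $d$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $X\fl$ is Cohen--Macaulay, $u,v$ is a regular sequence. So $f\fl$ is
flat and $F$ is Cohen--Macaulay. The Koszul resolution of $\OOO_F$ and
Theorem \ref{vanishing} give $Rf\fl_*\OOO_F=\OOO_{S\fl}/(u,v)=\CC$.

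If $r=1$, then $F=C\fl$ is smooth outside $P\fl$. As $F$ is cut out by two
equations, $X\fl$ is smooth there too. This proves (i).

A general fiber of $f\fl$ is $\PP^1$, so flatness gives
$$
2=-K_{X\fl}\cdot F=rd\,(-K_{X\fl}\cdot C_1)=rd\,(-K_X\cdot C).
$$
The divisor $nK_{X\fl}$ is Cartier, so $rd$ divides $2n$; also $rd\ge2$.
If $rd=2$, then $F=C_1\cup C_2$ is a nodal curve by Lemma \ref{star}(iii).
Then $F$ is Gorenstein, hence so is $X\fl$, and $n=1$. Therefore $rd=2n$ and
$-K_X\cdot C=1/n$ whenever $n\le2$. By \ref{splitting}, the splitting degree
is then $m/n=d$.
\end{proof}

\section{The trace formula}

\begin{lemma}\label{koszul}
Let $\xi$ be an automorphism of a Cohen--Macaulay local analytic
$\CC$-algebra $A$. Let $a=(a_i)$ and $a'=(a'_i)$ be systems of parameters
consisting of eigenvectors, with eigenvalues $\lambda_i$ and $\lambda'_i$.
Then
$$
\tr\bigl(\xi\mid A/(a)\bigr)\prod(1-\lambda'_i)=
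\tr\bigl(\xi\mid A/(a')\bigr)\prod(1-\lambda_i).
$$
\end{lemma}
\begin{proof}
The Koszul complexes $K(a)$ and $K(a')$ are equivariant free resolutions of
$A/(a)$ and $A/(a')$. So the finite-dimensional complexes
$A/(a)\otimes_AK(a')$ and $K(a)\otimes_AA/(a')$ are both equivariantly
quasi-isomorphic to $K(a)\otimes_AK(a')$. The two sides of the formula are
the alternating traces of $\xi$ on these two complexes.
\end{proof}

\subsection{Notation}\label{notation}
Suppose that $P$ is in the main series \ref{cl-term}(i), and put
$A=\OOO_{X\sh,P\sh}$. The $x_4$-axis is fixed pointwise by $\mu_m$, so it
meets $X\sh$ only at the origin. Hence
$$
A/(x_1,x_2,x_3)=\CC\{x_4\}/(x_4^k)
$$
for some $k\ge1$, and $\mu_m$ acts trivially on this ring. If $k=1$, then
$X\sh$ is smooth with coordinates $x_1,x_2,x_3$.

Put $\zeta=\exp(2\pi i/d)$. The $n$ roots of $\xi^n=\zeta$ form a coset
$\sigma\in\mu_m/\mu_n=G$, which generates $G$. Choose the coordinates $u,v$
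to be eigenvectors of $\sigma$, with eigenvalues $\zeta^\alpha$ and
$\zeta^\beta$. Neither eigenvalue is $1$, since $G$ acts freely on
$S\fl\setminus\{0\}$.

\begin{proposition}\label{trace}
In the notation of \textup{\ref{notation}},
$$
\frac{1}{(1-\zeta^\alpha)(1-\zeta^\beta)}=
\frac kn\sum_{\xi^n=\zeta}\frac{1}{|1-\xi|^2\,(1-\xi^b)}.
\leqno(*)
$$
\end{proposition}
\begin{proof}
Some $x_j$ with $j\le3$ is not identically zero on $C\sh$. Since $\mu_m$
permutes the branches of $C\sh$ transitively, $x_j$ vanishes identically on
none of them. So $w=x_j^n$ is a function on $(X\fl,P\fl)$ whose only zero on
$C\fl$ is $P\fl$. It is an eigenvector of $\sigma$ with eigenvalue
$\lambda=\zeta^{\wt x_j}\ne1$. Put $B=\OOO_{F,P\fl}$. We compute the trace of
$\sigma$ on $B/wB$ in two ways.

Let $F_i$ be the primary component of $F$ supported on $C_i$. Since $F$ has
no embedded points, there is an equivariant exact sequence
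$$
0\longrightarrow\OOO_F\longrightarrow\bigoplus\OOO_{F_i}
\longrightarrow Q\longrightarrow0,
$$
with $Q$ of finite length and supported at $P\fl$. As $\sigma$ permutes the
summands and fixes none, it has trace $0$ on each cohomology group of the
middle term. Its alternating trace on $H^*(\OOO_F)$ is $1$ by
Lemma \ref{fiber}. Therefore $\tr(\sigma\mid Q)=-1$.

Put $\tilde B=\bigoplus\OOO_{F_i,P\fl}$, so that $\tilde B/B=Q$. The trace of
$\sigma$ on $\tilde B/w\tilde B$ is $0$, again because the summands are
permuted. Since $w$ is not a zero divisor in $\tilde B$, the trace on
$w\tilde B/wB$ is $\lambda\tr(\sigma\mid Q)=-\lambda$. Comparing the chains
$\tilde B\supset B\supset wB$ and $\tilde B\supset w\tilde B\supset wB$, we
get
$$
\tr(\sigma\mid B/wB)=1-\lambda.
$$

On the other hand, $u,v,w$ are $\mu_n$-invariant, so $B/wB$ is the
$\mu_n$-invariant part of $A/(u,v,w)$. Apply Lemma \ref{koszul} to the
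systems of parameters $(u,v,w)$ and $(x_1,x_2,x_3)$ of $A$. This gives
\begin{align*}
\tr(\sigma\mid B/wB)
&=\frac1n\sum_{\xi^n=\zeta}\tr\bigl(\xi\mid A/(u,v,w)\bigr)\\
&=\frac kn\sum_{\xi^n=\zeta}
\frac{(1-\zeta^\alpha)(1-\zeta^\beta)(1-\lambda)}
{(1-\xi)(1-\xi^{-1})(1-\xi^b)}.
\end{align*}
Equate the two values and cancel $1-\lambda$.
\end{proof}

\begin{corollary}\label{bound}
Whatever the type of $P$, one has $n\le2$. If $n=2$ and $P$ is in the main
series, then $k=1$ and $(S,0)$ is Du Val of type $A_{d-1}$.
\end{corollary}
\begin{proof}
For type $cAx/4$ we have $n=4/d\le2$. For the main series, take real parts in
$(*)$. Every $\eta\ne1$ on the unit circle satisfies
$\operatorname{Re}\frac1{1-\eta}=\frac12$, so $b$ disappears. Next,
$\sum_{\xi^n=\zeta}\xi^j=0$ for $0<|j|<n$, and so
$$
\sum_{\xi^n=\zeta}\frac{|1-\zeta|^2}{|1-\xi|^2}
=\sum_{\xi^n=\zeta}|1+\xi+\dots+\xi^{n-1}|^2=n^2.
$$
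We obtain
$$
\frac{kn}{2}=\operatorname{Re}
\frac{|1-\zeta|^2}{(1-\zeta^\alpha)(1-\zeta^\beta)}\le1.
$$
The inequality holds because no non-trivial $d$-th root of unity is closer to
$1$ than $\zeta$. Thus $n\le2$. If $n=2$, then $k=1$ and equality holds. In
that case $1-\zeta^\alpha$ and $1-\zeta^\beta$ have the same modulus and a
positive product. They are therefore conjugate, and
$\beta\equiv-\alpha\bmod d$.
\end{proof}

\section{The main result}

\begin{theorem}[\cite{Pro}, cf.\ \cite{MP}]\label{main}
Suppose that the Mori conic bundle $f\colon(X,C\simeq\PP^1)\to(S,0)$ has
exactly one non-Gorenstein point $P$. Then there are three possibilities.

\smallskip\noindent
{\rm (A)} The base $(S,0)$ is smooth.

\smallskip\noindent
{\rm (B)} The base is Du Val of type $A_1$, and $P$ has splitting degree $2$.
Apart from $P$, the threefold $X$ has at most one singular point, which is
Gorenstein. One of the following holds.
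\begin{itemize}
\item[{\rm (i)}] The point $P$ is the only singular point, and $f$ is the
quotient of the conic bundle
$$
\{x^2+y^2+\psi(u,v)z^2=0\}\subset\PP^2\times(\CC^2,0)
\longrightarrow(\CC^2,0)
$$
by the involution $(x:y:z;u,v)\mapsto(-x:y:z;-u,-v)$. Here
$\psi\in\CC\{u,v\}$ is even, vanishes at $0$ and has no multiple factors.
The point $P$ is of type $cA/2$ if $\mult\psi=2$, and of type $cAx/2$ if
$\mult\psi\ge4$.
\item[{\rm (ii)}] The point $P$ is of type $cAx/4$, and near $P$
\begin{align*}
X&=\{y_1^2-y_2^2+y_3\varphi_3+y_4\varphi_4=0\}/\mu_4(1,3,3,2),\\
C&=\{y_1^2-y_2^2=y_3=y_4=0\}/\mu_4,
\end{align*}
where $\varphi_3$ and $\varphi_4$ have weights $3$ and $0$.
\item[{\rm (iii)}] Near $P$,
$$
X=\CC^3/\mu_4(1,3,1),\qquad C=\{y_1^2-y_2^2=y_3=0\}/\mu_4.
$$
\end{itemize}

\noindent
{\rm (C)} The base is Du Val of type $A_3$, and $P$ has splitting degree $4$.
It is the only singular point of $X$, and near $P$
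$$
X=\CC^3/\mu_8(3,-3,1),\qquad
C=\{y_2^2-y_3^2=y_2y_3-y_1^2=0\}/\mu_8.
$$
\end{theorem}

\begin{remark}
The statement in \cite[Theorem 4.1]{Pro} allows three further alternatives:
two series over an $A_1$ point, numbered (iv) and (v) there, and the weights
$(1,-1,1)$ over an $A_3$ point. So it follows from Theorem \ref{main}. All
the cases in (B) and (C) occur \cite[Theorem 1.2]{MP}.
\end{remark}

\begin{example}
In case (B)(i) we have $n=1$, $k=2$, and $(*)$ reads
$\frac14=\frac{2}{4\cdot2}$. In case (B)(iii) we have $n=2$, $k=1$, and $(*)$
reads $\frac14=\frac12\bigl(\frac1{2(1-i)}+\frac1{2(1+i)}\bigr)$.
\end{example}

\subsection{Proof of Theorem \ref{main}}
Assume that $(S,0)$ is singular. Corollary \ref{bound} and
Lemma \ref{fiber}(ii) show that the splitting degree is $d$ and that
$$
(n,d,r)=(1,2,1),\quad(2,4,1)\quad\text{or}\quad(2,2,2).
$$
If $d=2$, then $G=\{\pm1\}$ and $(S,0)$ is of type $A_1$. If $d=4$, then
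$m=8$, so $P$ is in the main series and $(S,0)$ is of type $A_3$ by
Corollary \ref{bound}. In the first two cases $P$ is the only singular point,
by Lemma \ref{fiber}(i). It remains to find the normal forms, and to count the
singular points in the third case.

\subsection{Case $n=1$}\label{case1}
Here $F$ consists of two copies of $\PP^1$ meeting in a node, and the line
bundle $\OOO(-K_{X\fl})$ has degree $1$ on each. Its restriction to $F$ has no
$H^1$ and embeds $F$ in $\PP^2$ as a pair of lines. By flatness and base
change, $f\fl_*\OOO(-K_{X\fl})$ is free of rank $3$, and embeds $X\fl$ in
$\PP^2\times S\fl$ as a family of conics (cf.\ \cite{Cut}).

The involution $\sigma\in G$ exchanges the two lines, so they have equations
$\ell$ and $\sigma\ell$. Complete $\ell-\sigma\ell$, $\ell+\sigma\ell$ to an
eigenbasis of the linear forms, and lift it to an eigenbasis $x,y,z$ of
$f\fl_*\OOO(-K_{X\fl})$. After rescaling, and exchanging $x$ and $y$ if
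necessary, $F=\{x^2+y^2=0\}$ and $\sigma$ acts on $\PP^2$ as $(-x:y:z)$.
By averaging, we may take the quadratic equation of $X\fl$ to be invariant.
Its coefficients of $x^2$ and $y^2$ are invariant units. Completing the
squares is then an equivariant change of coordinates, and it gives
$x^2+y^2+\psi(u,v)z^2$ with $\psi$ even and $\psi(0)=0$. Since the
singularities of $X\fl$ are isolated, $\psi$ has no multiple factors.

Thus $(X,P)=\{x^2+y^2+\psi(u,v)=0\}/\mu_2(1,0,1,1)$. For $\mult\psi\ge4$ this
is the normal form of type $cAx/2$. For $\mult\psi=2$, the quadratic part in
the odd variables $x,u,v$ has rank at least $2$, and the equivariant Morse
lemma gives type $cA/2$. This is (B)(i).

\subsection{Case $n=2$}\label{case2}
The curve $C\sh$ has $d$ branches, so the preimage $D\subset X\sh$ of $C_1$
is a single branch, and it is a double cover of $C_1\simeq C$. Choose a
parameter $t$ on the normalization of $D$ such that $t^2$ is a coordinate on
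$C$. Write $\ord$ for the order of vanishing in $t$. The element $-1\in\mu_m$
acts by $t\mapsto-t$. So functions of odd weight are odd in $t$, and
functions of even weight are even in $t$. Conversely, every even function of
$t$ is a function on $C$, and so extends to a $\mu_m$-invariant function. We
draw two conclusions.

\smallskip
(a) {\it A coordinate $x_j$ of order $1$ can be divided by an invariant unit
to give a coordinate $y_j$ with $y_j|_D=t$.} Indeed, $x_j/t$ is an even unit.

\smallskip
(b) {\it Every even weight is the weight of a monomial of order $2$.} The even
weights are the characters of $G$. By Lemma \ref{star}(ii) and (iii), the
function $t^2$ on $C_1$ extends to a semi-invariant on $(C\fl,P\fl)$ with any
prescribed character. Lift it to a semi-invariant power series in the $x_j$.
This series has no constant term and has order $2$. Its monomials have even
order, so one of them has order $2$.

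\smallskip
By Corollary \ref{bound}, either $X\sh=\CC^3$ with weights $(1,-1,b)$, or $P$
is of type $cAx/4$.

\subsubsection{Subcase $d=4$}
Here $m=8$ and $X\sh=\CC^3$. A monomial of order $2$ is a product of two
coordinates of order $1$. By (b) these products have four different weights,
whereas two weights give at most three sums. Hence all three coordinates have
order $1$ and their weights are distinct, so $b=\pm3$. Multiply the weights by
$b$, and exchange $x_1$ and $x_2$ if necessary. The weights become
$(3,-3,1)$.

By (a) we may take $D=\{y_1=y_2=y_3\}$. Its orbit $C\sh$ consists of the four
lines with directions $(\eta:\eta^2:1)$, $\eta^4=1$. Their union is
$\{y_2^2-y_3^2=y_2y_3-y_1^2=0\}$. This is (C).

\subsubsection{Subcase $d=2$}\label{case22}
Here $m=4$. We may take the weights to be $(1,3,3)$ if $X\sh=\CC^3$, and
$(1,3,3,2)$ otherwise; in the first case ignore $x_4$ and $y_4$ below. By (b)
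there is an invariant monomial of order $2$. It must be $x_1x_2$ or $x_1x_3$,
say $x_1x_2$. By (a) we get coordinates $y_1,y_2$, both equal to $t$ on $D$.
Write $x_3|_D=t\,h_3(t^2)$ and $x_4|_D=t^2h_4(t^2)$, and put
$$
y_3=x_3-y_2\,h_3(y_1y_2),\qquad y_4=x_4-y_1^2\,h_4(y_1y_2).
$$
The $y_j$ are coordinates with the same weights as the $x_j$. Now
$D=\{y_1-y_2=y_3=y_4=0\}$, and so $C\sh=\{y_1^2-y_2^2=y_3=y_4=0\}$.

If $X\sh=\CC^3$, exchange $y_1$ and $y_2$ and change the sign of the weights.
This gives (B)(iii). Otherwise $\phi$ vanishes on $C\sh$, so
$$
\phi=(y_1^2-y_2^2)\varphi_0+y_3\varphi_3+y_4\varphi_4,
\qquad\wt(\varphi_0,\varphi_3,\varphi_4)=(0,3,0).
$$
By \ref{cl-term}(ii), $\phi$ has no linear term and contains $x_1^2$. Hence it
contains $y_1^2$, and $\varphi_0$ is a unit. Dividing by $\varphi_0$ gives
(B)(ii).

\subsection{Gorenstein points}\label{count}
Finally, we show that in Subcase \ref{case22} there is at most one singular
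point other than $P$. Let $\III\subset\OOO_X$ be the ideal of $C$, and let $N$
be $\III/\III^2$ modulo torsion. This is a vector bundle of rank $2$ on $C$.
We have $H^1(\OOO_X/\III^2)=0$, and $H^0(\OOO_X/\III^2)\to H^0(\OOO_C)$ is
onto. Hence $H^1(\III/\III^2)=0$, so $H^1(N)=0$ and $\deg N\ge-2$. The line
bundle $L=\wedge^2N\otimes\omega_C$ thus has degree at least $-4$.

The rule $(s_1\wedge s_2)\otimes dc\mapsto ds_1\wedge ds_2\wedge dc$ gives the
adjunction isomorphism $L\simeq\omega_X|_C$ at smooth points of $X$. Through
the natural map $(\Omega_X^3)^{\otimes4}\to\OOO_X(4K_X)$, its fourth power
extends to a non-zero homomorphism
$$
\theta\colon L^{\otimes4}\longrightarrow\OOO_X(4K_X)|_C.
$$
The target has degree $-2$ by Lemma \ref{fiber}(ii). So $\theta$ has at most
$14$ zeros, counted with multiplicity.

On a hypersurface in $\CC^4$, the wedge product of three coordinate
differentials is, up to sign, the residue generator $\Omega$ of the canonical
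sheaf times the remaining partial derivative of the equation. At a singular
point all the partial derivatives vanish. So $\theta$ has order at least $4$
at each Gorenstein singular point.

At $P$ we use the equation in (B)(ii). It also covers $X\sh=\CC^3$, on setting
$y_4=y_2^2-y_1^2$, $\varphi_3=0$ and $\varphi_4=1$. The ideal of $C\sh$ in
$X\sh$ is $(y_3,y_4)$. So any $s_1,s_2\in\III_P$ can be written as
$s_j=p_jy_3+q_jy_4$ with $\wt p_j=1$ and $\wt q_j=2$. Then $\ord p_j\ge1$ and
$\ord q_j\ge2$. Take $c=y_1y_2$ as the coordinate on $C$. On $D$ we have
$c=y_1^2$ and $\partial\phi/\partial y_2=-2t$. Therefore, along $D$,
\begin{align*}
ds_1\wedge ds_2\wedge dc
&=(p_1q_2-p_2q_1)\,2t\;dy_3\wedge dy_4\wedge dy_1\\
&=\pm4t^2\,(p_1q_2-p_2q_1)\,\Omega.
\end{align*}
The coefficient of $\Omega$ is divisible by $t^5$. Since $\Omega^{\otimes4}$
generates $\OOO_X(4K_X)$ at $P$ and $t^{20}=c^{10}$, the order of $\theta$ at
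$P$ is at least $10$. As $10+2\cdot4>14$, there is at most one Gorenstein
singular point. The proof of Theorem \ref{main} is complete. \qed

\begin{thebibliography}{KMM}

\bibitem[AB]{AB}
M.~F. Atiyah and R.~Bott, \emph{A Lefschetz fixed point formula for elliptic
complexes, II}, Ann. of Math. \textbf{88} (1968), 451--491.

\bibitem[BFQ]{BFQ}
P.~Baum, W.~Fulton and G.~Quart, \emph{Lefschetz--Riemann--Roch for singular
varieties}, Acta Math. \textbf{143} (1979), 193--211.

\bibitem[Br]{Br}
E.~Brieskorn, \emph{Rationale Singularit\"aten komplexer Fl\"achen},
Invent. Math. \textbf{4} (1968), 336--358.

\bibitem[Cu]{Cut}
S.~D. Cutkosky, \emph{Elementary contractions of Gorenstein threefolds},
Math. Ann. \textbf{280} (1988), 521--525.

\bibitem[Ka]{Kaw}
Y.~Kawamata, \emph{Crepant blowing-up of $3$-dimensional canonical
singularities and its application to degenerations of surfaces},
Ann. of Math. \textbf{127} (1988), 93--163.

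\bibitem[KMM]{KMM}
Y.~Kawamata, K.~Matsuda and K.~Matsuki, \emph{Introduction to the minimal
model problem}, Adv. Stud. Pure Math. \textbf{10} (1987), 283--360.

\bibitem[Mi]{Milnor}
J.~Milnor, \emph{Singular points of complex hypersurfaces},
Ann. of Math. Studies \textbf{61}, Princeton, 1968.

\bibitem[Mo1]{Mori-term}
S.~Mori, \emph{On $3$-dimensional terminal singularities},
Nagoya Math. J. \textbf{98} (1985), 43--66.

\bibitem[Mo2]{Mori-flip}
S.~Mori, \emph{Flip theorem and the existence of minimal models for
$3$-folds}, J. Amer. Math. Soc. \textbf{1} (1988), 117--253.

\bibitem[MP1]{MP}
S.~Mori and Yu.~Prokhorov, \emph{On $\QQ$-conic bundles},
Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 315--369;
arXiv:math/0603736.

\bibitem[MP2]{MP-dP}
S.~Mori and Yu.~Prokhorov, \emph{Multiple fibers of del Pezzo fibrations},
Proc. Steklov Inst. Math. \textbf{264} (2009); arXiv:0806.3809.

\bibitem[MP3]{MP-survey}
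S.~Mori and Yu.~Prokhorov, \emph{Threefold extremal curve germs with one
non-Gorenstein point}, Izv. Math. \textbf{83} (2019); arXiv:1807.02797.

\bibitem[Na]{Nak}
N.~Nakayama, \emph{The lower semi-continuity of the plurigenera of complex
varieties}, Adv. Stud. Pure Math. \textbf{10} (1987), 551--590.

\bibitem[Pr1]{Pro}
Yu.~G. Prokhorov, \emph{On extremal contractions from threefolds to surfaces:
the case of one non-Gorenstein point}, Contemp. Math. \textbf{207} (1997);
arXiv:alg-geom/9605002.

\bibitem[Pr2]{Pro2}
Yu.~G. Prokhorov, \emph{On the existence of complements of the canonical
divisor for Mori conic bundles}, Sb. Math. \textbf{188} (1997), 1665--1685.

\bibitem[Re]{YPG}
M.~Reid, \emph{Young person's guide to canonical singularities},
Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987), 345--414.

\end{thebibliography}

\end{document}
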